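# Visualizing probabilistic models with hidden variables: optimal intensive embeddings in finite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intensive Principal Component Analysis (InPCA) places probability distributions in a Minkowski-like space whose dimension is in general unbounded. Exponential families admit an exact finite embedding, but this is lost once some of their variables are hidden. We determine how many coordinates are then needed. For $n$ parameters and any set of sampled points, $r$ coordinates reproduce the intensive squared distances with root-mean-square error $O(r^{-3/(2n)})$ per unit of system size, even across phase transitions. A single hidden bit makes this rate unimprovable by any flat embedding. InPCA itself misses the rate: on a Gaussian mixture with six or more parameters, its worst-case error grows without bound as components are added. We introduce Completed InPCA, which appends at most $r+2$ coordinates to the first $r$ components. On every input its error is within a factor of eight of the best $r$-dimensional embedding, so it attains the optimal rate.

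**Significance.** A picture of a model's predictions can be trusted only as far as it preserves the distances between them. We find the best accuracy that can be guaranteed with a given number of coordinates, for a class of models that includes mixtures, Boltzmann machines and partially observed spin systems. We also give a short modification of InPCA that achieves it.

---

A probabilistic model can be drawn as a surface with one point for each distribution it predicts. In large systems the Hellinger distance between these points saturates, and Quinn et al. [1] replaced it with its zero-replica limit. Their method, InPCA, embeds this intensive distance in a space with both space-like and time-like axes, and has since been used to follow the training of deep networks [2]. They hypothesized that it lifts the curse of dimensionality for intrinsically high-dimensional systems, but did not bound the error made by keeping only the leading components. The strongest guarantee since is the isKL embedding of Teoh et al. [3], which represents the symmetrized Kullback–Leibler divergence of an $n$-parameter exponential family exactly in $2n$ dimensions. A version exists for Markov chains [4], and manifold widths have been bounded for smooth least-squares models [5, 6] and for the training of linear models [7]. None of these results covers general hidden variables. Truncation is also known to be delicate. The error of classical multidimensional scaling (MDS) can rise as components are added [8], and its spectral series fails to recover geodesic distances on certain projective spaces [9]. The recent Neuc-MDS [10] selects and rescales eigenvalues of both signs, but it minimizes a lower bound on the error and not the error itself.

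Here we settle the truncation problem for models with hidden variables. We first isolate a convexity property of intensive distances that is unaffected by system size and by phase transitions. From it we build explicit coordinates with error of order $r^{-3/(2n)}$, which contain isKL as the case with nothing hidden. We then derive Completed InPCA, which needs only the matrix of distances and is nearly optimal on every input. Finally, a Gaussian mixture shows that the rate cannot be improved and that ordinary InPCA falls short of it. All results are analytical.

## Model Manifolds with Hidden Variables

Let $p_\theta(x)$ be the likelihood of data $x$, with the $n$ parameters $\theta$ scaled to lie in the unit ball $B$. For $0<\alpha\le 1/2$ define

$$
\Delta(\theta,\phi)=-\frac1\alpha\log\int p_\theta^{\alpha}\,p_\phi^{1-\alpha}\,dx,
\qquad
d^2(\theta,\phi)=\frac{\Delta(\theta,\phi)+\Delta(\phi,\theta)}{1-\alpha},
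\tag{1}
$$

and for $\alpha=0$ take $\Delta=\mathrm{KL}(p_\phi\|p_\theta)$. Thus $\Delta$ is the Rényi divergence of order $1-\alpha$. It is nonnegative, it does not increase with $\alpha$, and it does not increase when variables are summed out [11]. At $\alpha=1/2$, $d^2$ is the intensive distance of InPCA, and at $\alpha=0$ it is that of isKL. Everything below holds for each $\alpha\in[0,1/2]$.

Take any points $\theta_1,\dots,\theta_m\in B$ and set $D_{ij}=d^2(\theta_i,\theta_j)$. An $r$-dimensional embedding assigns $r$ coordinates to each point. Its squared distance $\hat D_{ij}$ is the sum of squared differences in the space-like coordinates minus that in the time-like ones. We measure its error by the *stress* $\|\hat D-D\|$, where

$$
\|X\|^2=\frac1{m^2}\sum_{i,j}X_{ij}^2 .
\tag{2}
$$

Let $E_r$ be the infimum of the stress over all embeddings of dimension at most $r$, with any signature.

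We need one property of the model. There should be a function $A$ such that, for every $\phi\in B$, the function $f_\phi(\theta)=A(\theta)-\Delta(\theta,\phi)$ is convex, with slopes $\xi(\theta,\phi)$ that vary by at most $L$:

$$
f_\phi(\theta')\ge f_\phi(\theta)+\xi(\theta,\phi)\cdot(\theta'-\theta),
\qquad
|\xi(\theta',\phi)-\xi(\theta,\phi)|\le L
\tag{3}
$$

for all $\theta,\theta'\in B$. Three broad classes of models have this property.

*Exponential families with hidden variables.* Let $P_\theta(x,y)=\nu(x,y)\,e^{\theta\cdot\Phi(x,y)-A(\theta)}$, and obtain $p_\theta(x)$ by summing or integrating over the unobserved $y$. Then $p_\theta(x)=e^{\ell_x(\theta)-A(\theta)}$, where $\ell_x(\theta)=\log\sum_y\nu\, e^{\theta\cdot\Phi}$ is convex. Eq. 1 gives

$$
f_\phi(\theta)=\frac1\alpha\log\int e^{\alpha\ell_x(\theta)}p_\phi(x)^{1-\alpha}\,dx,
\tag{4}
$$

which is convex by Hölder's inequality. At $\alpha=0$ it is the average of $\ell_x(\theta)-\log p_\phi(x)$ under $p_\phi$, which is again convex. If $|\Phi|\le V$, then every $\ell_x$, and hence $f_\phi$, is $V$-Lipschitz, so $L\le 2V$. For an Ising model with some spins unobserved, $V$ is proportional to the number of spins, whether or not $B$ contains a phase transition.

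The statistic $\Phi$ may also be unbounded. Suppose $A$ is finite on a neighborhood of the ball of radius 2, and let $\Lambda$ be the maximum of $\mathrm{KL}(P_0\|P_\theta)$ on that ball. Shifting $\Phi$ and rescaling $\nu$, we may assume $A(0)=0$ and $\nabla A(0)=0$, so that $0\le A\le\Lambda$ there. The function $f_\phi$ is finite because $\Delta(\theta,\phi)\le \mathrm{KL}(P_\phi\|P_\theta)$, and $f_\phi\le A$ with equality at $\phi$. A unit step from $\theta\in B$ along a subgradient $\xi$ shows that $|\xi|\le\Lambda-f_\phi(\theta)$. At $\theta=\phi$ this gives $|\xi|\le\Lambda$, so $f_\phi\ge-2\Lambda$ on $B$. Hence $|\xi|\le3\Lambda$ throughout $B$, and $L\le 6\Lambda$.

*Curved families.* Let the natural parameters of such a family be $u(\theta)$, a map from $B$ into a unit ball of any dimension, with first and second derivatives bounded by $\kappa$. Let $K$ bound the slopes in $u$, so that $K=V$ or $K=3\Lambda$ above. Taylor's theorem gives

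$$
f_\phi(u(\theta'))\ge f_\phi(u(\theta))+\xi\cdot u'(\theta)(\theta'-\theta)-\tfrac12K\kappa|\theta'-\theta|^2 .
$$

Adding $K\kappa|\theta|^2/2$ to $A(u(\theta))$ therefore yields Eq. 3, with slopes $u'(\theta)^{T}\xi+K\kappa\theta$ and $L\le4K\kappa$.

*Smooth models.* If the Hessian of $\Delta$ in $\theta$ has norm at most $H$, then $A=H|\theta|^2/2$ gives $L\le4H$. This covers nonlinear least squares with twice continuously differentiable predictions.

## Landmark Embedding

We replace each $f_j=f_{\theta_j}$ by its tangent planes at a set of landmarks. The difficulty is that the $m$ functions bend in different places, while the landmarks must be shared. Convexity resolves this: the errors all have one sign, so landmarks suited to the *average* function suit nearly all of them.

Write $\xi_{ij}=\xi(\theta_i,\theta_j)$. The gap at $\theta_i$ between $f_j$ and its tangent plane at $\theta_k$ is

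$$
g_j(i,k)=f_j(\theta_i)-f_j(\theta_k)-\xi_{kj}\cdot(\theta_i-\theta_k).
$$

Applying Eq. 3 at both points,

$$
0\le g_j(i,k)\le(\xi_{ij}-\xi_{kj})\cdot(\theta_i-\theta_k)\le L|\theta_i-\theta_k| .
\tag{5}
$$

Assume $L>0$; the case $L=0$ is covered by Eq. 11 below. Define

$$
v_i=\frac1{mL}\sum_j\xi_{ij},\qquad w_i=\theta_i+v_i .
\tag{6}
$$

Averaging Eq. 5 over $j$ shows that $(v_i-v_k)\cdot(\theta_i-\theta_k)\ge0$, and that the mean gap is at most $L$ times this product.

Fix $0<h\le1$. As landmarks, choose a maximal set of points whose $w_k$ are pairwise more than $h$ apart. All $w_i$ lie within distance 2 of $v_1$. Comparing volumes, there are at most $(1+4/h)^n$ landmarks, and so at most $N=\lfloor(5/h)^n\rfloor$.

Assign each $i$ to a landmark $k$ with $|w_i-w_k|\le h$. The vectors $\theta_i-\theta_k$ and $v_i-v_k$ have a nonnegative inner product, and their sum has length at most $h$. It follows that $|\theta_i-\theta_k|\le h$ and that their inner product is at most $h^2/4$. Therefore

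$$
\max_j g_j(i,k)\le Lh,\qquad
\frac1m\sum_j g_j(i,k)\le\frac{Lh^2}4,\qquad
\frac1m\sum_j g_j(i,k)^2\le\frac{L^2h^3}4 ,
\tag{7}
$$

where the third bound is the product of the first two.

An embedding must put each point at distance zero from itself, so we next make the diagonal exact. Split the points assigned to each landmark into cells of $s=\lceil m/N\rceil$ points, with at most one smaller cell per landmark. There are at most $N+m/s\le 2N$ cells. Let $c(i)$ be the cell containing $i$. For a cell $c$, let $k(c,j)$ be its landmark if $j\notin c$, and $j$ itself if $j\in c$. Set

$$
e_{ij}=g_j\big(i,k(c(i),j)\big).
$$

Then $e_{ii}=0$, and two points in one cell have $e_{ij}\le2Lh$ by Eq. 5. The other members of a cell form a fraction $(s-1)/m<1/N\le h/4$ of the sample. With Eq. 7,

$$
0\le e_{ij}\le2Lh,\qquad
\|e\|^2\le\frac{L^2h^3}4+\frac h4(2Lh)^2=\frac54L^2h^3 .
\tag{8}
$$

The matrix $M_{ij}=\Delta(\theta_i,\theta_j)+e_{ij}$ has zero diagonal. It also factors, since with $k=k(c(i),j)$,

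$$
M_{ij}=A(\theta_i)-f_j(\theta_k)-\xi_{kj}\cdot(\theta_i-\theta_k)=a_i\cdot b_j .
$$

Here both vectors have one leading entry, followed by a block of length $n+1$ for each cell:

- $a_i$ begins with $A(\theta_i)$, equals $(1,\theta_i)$ in block $c(i)$, and vanishes in the other blocks.
- $b_j$ begins with $1$, and equals $(\xi_{kj}\cdot\theta_k-f_j(\theta_k),\,-\xi_{kj})$ in block $c$, with $k=k(c,j)$.

Take space-like coordinates $(a_i-b_i)/(2\sqrt{1-\alpha})$ and time-like coordinates $(a_i+b_i)/(2\sqrt{1-\alpha})$. Because $M_{ii}=M_{jj}=0$,

$$
\hat D_{ij}=-\frac{(a_i-a_j)\cdot(b_i-b_j)}{1-\alpha}
=\frac{M_{ij}+M_{ji}}{1-\alpha}
=D_{ij}+\frac{e_{ij}+e_{ji}}{1-\alpha}.
\tag{9}
$$

The dimension is at most $2+4N(n+1)\le5(n+1)(5/h)^n$, and Eq. 8 gives

$$
0\le\hat D_{ij}-D_{ij}\le8Lh,\qquad \|\hat D-D\|\le5Lh^{3/2}.
\tag{10}
$$

No distance is underestimated, so distinguishable models are never merged.

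A cruder choice is to take $k=j$ for every pair. Since $f_j(\theta_j)=A(\theta_j)$, the same calculation gives

$$
\hat D_{ij}=\frac{(\theta_i-\theta_j)\cdot(\xi_{ii}-\xi_{jj})}{1-\alpha}.
\tag{11}
$$

This needs only $2n$ coordinates, and $0\le \hat D_{ij}-D_{ij}\le8L$ by Eq. 5.

For $r\ge50^n$, use Eq. 10 with $h=50\,r^{-1/n}$. The dimension is then at most $5(n+1)r/10^n\le r$. For $2n\le r<50^n$, use Eq. 11. In both cases the stress is at most $8\cdot50^{3/2}Lr^{-3/(2n)}$, which proves our main bound.

**Result 1.** *For every model satisfying Eq. 3, every set of sampled points and every $r\ge2n$,*

$$
E_r\le C\,L\,r^{-3/(2n)},
\tag{12}
$$

*with an absolute constant $C<3000$. The embedding that achieves this has $\hat D_{ij}\ge D_{ij}$ for all pairs.*

The number of outcomes and the number of hidden variables do not appear. The points may be distributed in any way, including by a Jeffreys prior that concentrates on a phase boundary.

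The change of variables in Eq. 6 is Minty's [12]. A covering of this kind underlies the approximation of a single convex body by polytopes [13, 14], and landmarks have long been used in MDS [15]. Widths of convex functions are known in $L_1$ for Lebesgue measure [16], and the exponent $3/(2n)$ is familiar for ridge functions such as $\max(0,u\cdot u')$ [17, 18]. The step that we believe is new is Eq. 7, where covering the average gives this exponent for arbitrary convex functions at arbitrary points.

### Connection to Exponential Families

With no hidden variables and $\alpha=0$, each $f_\phi$ is affine. Then $L=0$ and $\xi_{ii}=\langle\Phi\rangle_{\theta_i}$, so Eq. 11 is exact and is the isKL embedding [3].

With hidden variables and $\alpha=0$, the gap $g_j(i,k)$ is the average, over $x$ drawn from $p_{\theta_j}$, of $\mathrm{KL}\big(P_{\theta_k}(y|x)\,\|\,P_{\theta_i}(y|x)\big)$. The landmark embedding thus freezes the posterior of the hidden variables at a landmark, as in the variational form of the EM algorithm [19].

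The two cases combine. If only $n'$ components of $\Phi$ involve $y$, then at $\alpha=0$ each $f_j$ is affine in the other $n-n'$ parameters. Append those parameters to $a_i$, append minus the corresponding mean statistics to $b_j$, and place landmarks in the remaining $n'$ directions. This costs $2(n-n')$ coordinates and improves the exponent to $3/(2n')$.

## Completed Intensive Principal Component Analysis

The landmark embedding requires parameters and slopes, whereas InPCA requires only $D$. We now reach the same accuracy from $D$ alone. In this section $D$ may be any real symmetric matrix with zero diagonal.

InPCA diagonalizes $W=-\frac12PDP$, where $P_{ij}=\delta_{ij}-1/m$. This matrix satisfies $D_{ij}=W_{ii}+W_{jj}-2W_{ij}$. Keeping the $r$ eigenvalues of largest magnitude replaces $W$ by its best rank-$r$ approximation $W_r$ [20]. Each diagonal entry of $W$, however, enters a whole row and column of distances. The lost squared lengths

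$$
\epsilon_i=W_{ii}-(W_r)_{ii}
\tag{13}
$$

can therefore dominate the stress, as in the error decompositions of refs. [8, 10]. We restore them exactly.

Choose an integer $q\ge1$, and put $\bar\epsilon=\frac1m\sum_i|\epsilon_i|$ and $\tau=m\bar\epsilon/q$. If $\tau=0$ there is nothing to restore. Otherwise, let each point with $|\epsilon_i|\ge\tau$ form a group by itself. Collect the remaining points with $\epsilon_i>0$ into groups, closing a group as soon as its total $\sum|\epsilon_i|$ reaches $\tau$. Do the same for the points with $\epsilon_i<0$.

All but at most two groups have total at least $\tau$, so there are at most $q+2$ groups. Every group with more than one member has total below $2\tau$. For each group, add one coordinate that equals $\sqrt{|\epsilon_i|}$ on the group and zero elsewhere. Make it space-like or time-like according to the sign of the $\epsilon_i$. (Dividing indices into blocks to deal with a diagonal is also used in masked low-rank approximation [21].)

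The new coordinates have a Gram matrix $G$ with $G_{ii}=\epsilon_i$. Within a group, the squares of the entries of $G$ sum to the square of the group's total. The off-diagonal squares therefore sum to at most $2\tau\cdot q\tau$. Since $W_r+G$ has the same diagonal as $W$, we have $\hat D_{ij}-D_{ij}=2(W-W_r-G)_{ij}$, and hence

$$
\|\hat D-D\|\le2\|W-W_r\|+2\sqrt{2/q}\;\bar\epsilon .
\tag{14}
$$

To bound the right side, consider any competing $r$-dimensional embedding, with squared distances $D^*$ and stress $E$. Put $X=D-D^*$ and $W^*=-\frac12PD^*P$. The matrix $W^*$ is the Gram matrix of the centered embedding, so its rank is at most $r$. Since $W-W^*=-\frac12PXP$,

$$
\|W-W_r\|\le\|W-W^*\|\le E/2 .
\tag{15}
$$

Now write $\epsilon_i=(W-W^*)_{ii}-(W_r-W^*)_{ii}$ and treat the two terms in turn.

Because $X$ has zero diagonal, the first term equals $\bar X_i-\bar X/2$, where $\bar X_i$ is a row mean and $\bar X$ is the overall mean. Its mean square is $\frac1m\sum_i\bar X_i^2-\frac34\bar X^2\le E^2$.

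The matrix $W_r-W^*$ has rank at most $2r$, and by Eq. 15 its norm is at most $E$. The absolute values of its diagonal entries sum to at most the sum of its singular values. By the Cauchy–Schwarz inequality, that sum is at most $\sqrt{2r}\,mE$.

Together these give $\bar\epsilon\le(1+\sqrt{2r})E\le(1+\sqrt2)\sqrt r\,E$. We insert this and Eq. 15 into Eq. 14, use $2\sqrt2(1+\sqrt2)<7$, and take the infimum over competitors.

**Result 2.** *For every $D$ and all $r,q\ge1$, the completed embedding has at most $r+q+2$ coordinates, the first $r$ being those of InPCA, and*

$$
\|\hat D-D\|\le\Big(1+7\sqrt{r/q}\Big)E_r .
\tag{16}
$$

*In particular, for a model satisfying Eq. 3 and $q=r\ge2n$, the stress is at most $8CLr^{-3/(2n)}$.*

Completed InPCA consists of the following steps:

1. *Run InPCA,* keeping the $r$ components with the largest $|$eigenvalue$|$.
2. *Compute the lost squared lengths* $\epsilon_i$ from Eq. 13.
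3. *Group the points* by the sign and size of $\epsilon_i$, as above.
4. *Append one coordinate for each group.*

The procedure is deterministic, and steps 2–4 take $O(m(r+q))$ operations.

## Properties of the Embeddings

Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $W/m$ in order of decreasing magnitude. The quantity $\sqrt{|\lambda_k|}$ is the root-mean-square width of the manifold along the $k$th InPCA axis. Eq. 15 states that

$$
2\Big(\sum_{k>r}\lambda_k^2\Big)^{1/2}\le E_r .
\tag{17}
$$

The left side is at least $2\sqrt r\,|\lambda_{2r}|$. Result 1 therefore gives

$$
|\lambda_{2r}|\le\tfrac12CL\,r^{-1/2-3/(2n)}\qquad(r\ge2n).
\tag{18}
$$

This is a hierarchy of widths that holds uniformly in system size. It proves a precise form of the hypothesis of ref. [1] for these models: the dimension of the data does not affect how many components are needed for a given accuracy per unit size.

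Local isometry can be kept as well, by a corrugation in the manner of Nash [22]. Suppose the Fisher metric is smooth and the $\theta_i$ are distinct, and extend either embedding to a smooth map on $B$. The Fisher metric minus the induced metric can be written as $\sum_l c_l(\theta)(t_l\cdot d\theta)^2$, using $n(n+1)/2$ fixed vectors $t_l$ and smooth functions $c_l$. Put

$$
\omega_l=\eta\big(\cos(t_l\cdot\theta/\eta),\ \sin(t_l\cdot\theta/\eta)\big),
$$

and add space-like coordinates $(c_l+1)\omega_l/2$ and time-like coordinates $(c_l-1)\omega_l/2$. Since $|\omega_l|$ is constant, these contribute $d(c_l\omega_l)\cdot d\omega_l=c_l(t_l\cdot d\theta)^2$. With $2n(n+1)$ further coordinates the embedding is thus exactly isometric. The $\hat D_{ij}$ change by $O(\eta^2)$, with $\eta$ as small as we please.

### One Hidden Bit

To test the sharpness of Result 1, consider the symmetric Gaussian mixture

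$$
p_u=\tfrac12\mathcal N(u,I/V)+\tfrac12\mathcal N(-u,I/V),
\tag{19}
$$

where $u$ lies on the unit sphere $S^n\subset\mathbb R^{n+1}$. This describes the mean of $V\ge4$ noisy measurements that share an unobserved sign $y$.

Here $\Phi=Vyx$, $A=V|u|^2/2$ and $\Lambda=2V$. Since $p_u=p_{-u}$, the map $u(\theta)=(2\theta,1-|\theta|^2)/(1+|\theta|^2)$ from $B$ onto a hemisphere reaches every distribution. We have a curved family with $n$ parameters, and $L$ is at most a constant times $V$.

Let $\rho^2=\min|u\mp u'|^2=2-2|u\cdot u'|$. For two single Gaussians a distance $\rho$ apart, $\Delta=(1-\alpha)V\rho^2/2$. This is an upper bound for the mixtures, which arise by summing out the sign.

For a lower bound, apply $(a+b)^\beta\le a^\beta+b^\beta$ to both factors in Eq. 1. The integral is then at most $2e^{-\alpha(1-\alpha)V\rho^2/2}$, so

$$
\Delta\ge(1-\alpha)V\rho^2/2-(\log2)/\alpha .
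$$

For $\alpha<V^{-1/2}$, use the bound at $\alpha=V^{-1/2}$ together with monotonicity in $\alpha$ and $\rho^2\le2$. In every case $\Delta$ is within $2\sqrt V$ of its upper bound, and so

$$
0\le 2-2|u\cdot u'|-\frac{d^2(u,u')}V\le\frac8{\sqrt V}.
\tag{20}
$$

Divide the sphere into $m$ regions of equal area whose diameters tend to zero as $m\to\infty$ [23], and sample one point from each. Regard $D/V$ as a step function on $S^n\times S^n$. As $m,V\to\infty$, it converges uniformly to $2-2|u\cdot u'|$. By Weyl's inequality, the eigenvalues $\lambda_k/V$ then converge to those of the integral operator with kernel $|u\cdot u'|$, acting on functions of zero mean.

This operator is the cosine transform, whose spectrum is known [24]. It annihilates odd functions. On spherical harmonics of degree $2j\ge2$, with the sphere given total measure one, it acts as multiplication by

$$
\gamma_j=(-1)^{j-1}\,\frac{\Gamma\!\left(\frac{n+1}2\right)}{2\pi}\,
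\frac{\Gamma\!\left(j-\frac12\right)}{\Gamma\!\left(j+1+\frac n2\right)} .
\tag{21}
$$

The magnitudes $|\gamma_j|\asymp j^{-(n+3)/2}$ decrease strictly, and the multiplicities are $\mu_j\asymp j^{n-1}$. Here $\asymp$ means equality up to factors depending only on $n$.

The first $J$ degrees account for $r_J=\sum_{j\le J}\mu_j\asymp J^n$ components. The $k$th limiting eigenvalue therefore has magnitude $\asymp k^{-1/2-3/(2n)}$, which matches Eq. 18. Keeping the terms $r<k\le2r$ in Eq. 17 gives the converse to Result 1.

**Result 3.** *For each $n$ there is $c_n>0$ with the following property. For every $r\ge1$, and all sufficiently large $V$ and $m$, every $r$-dimensional embedding of the sampled mixture has stress at least*

$$
c_n\,V\,r^{-3/(2n)} .
\tag{22}
$$

The bound holds for every $\alpha\in[0,1/2]$. One hidden bit thus removes the finite dimension of isKL, and no other divergence in Eq. 1 restores it. For a stress of $\varepsilon L$, the worst-case dimension is of order $\varepsilon^{-2n/3}$ as $\varepsilon\to0$. Completed InPCA achieves this order.

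### Comparing with InPCA and Neuc-MDS

The same mixture shows that completion is needed. Eigenvectors of $W$ with nonzero eigenvalue have zero mean. The mean squared distance in the first $r$ InPCA components is therefore $2\sum_{k\le r}\lambda_k$.

Between $r=r_{J-1}$ and $r=r_J$, this mean changes by $2V\mu_J|\gamma_J|\asymp VJ^{(n-5)/2}$ in the limit of large $V$ and $m$. The true mean does not change, and the stress is at least the absolute error in the mean. So for each $J\ge2$, and $V$ and $m$ large enough, at one of these two values of $r$,

$$
\text{stress of InPCA}\ \ge\ c_n'\,V\,r^{(n-5)/(2n)} ,
\tag{23}
$$

where $c'_n>0$ depends only on $n$.

InPCA therefore misses the optimal rate for $n\ge3$. For $n\ge6$ the bound grows with $r$, even though every $D_{ij}$ is at most $2V$. Truncated InPCA can then be arbitrarily worse than placing all the models at one point, although keeping all $m$ components of a fixed sample remains exact. The effect is a quantitative counterpart, in a standard statistical model, of the one found for geodesic distances in ref. [9].

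Selecting or rescaling principal components, as in both versions of Neuc-MDS [10], cannot give a guarantee like Eq. 16. Take Gaussians of unit covariance, for which $d^2$ is the squared Euclidean distance between the means. Place the $m$ means at $\pm\sigma_l$ along $m/2$ orthogonal axes, with distinct $\sigma_l\in[1,2]$.

Each principal component is then supported on two points. Any $r$ of them, however rescaled, leave $m-2r$ points at the origin, while the true squared distances among those points are at least 2. The stress is thus at least 1 when $m\ge4r+2$.

On the other hand, Eq. 14 applies with no principal components and $q=r-2$, for $r\ge3$. Here $\bar\epsilon\le4$ and $\|W\|^2\le32/m$, so $E_r=O(r^{-1/2})$. Such methods can therefore lose a factor of order $\sqrt r$, even when allowed a constant multiple of $r$ components. Completed InPCA loses at most a factor of eight.

## Summary

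We have shown that the optimal error of an $r$-dimensional intensive embedding is of order $r^{-3/(2n)}$ per unit of system size, for $n$-parameter exponential families with hidden variables, curved or not. The upper bound holds for any sample and through phase transitions, and a mixture of two Gaussians attains it. Completed InPCA reaches this rate from the distances alone, and is within a constant factor of the best embedding of about half its dimension on every input. These guarantees concern additive error, and we have not optimized their constants. The rate slows as $n$ grows, and Result 3 shows that it must. The low dimension seen in networks with very many parameters [2] therefore requires structure beyond Eq. 3.
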